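\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nothing}[thm]{}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\hpol}{h^{\mathrm{pol}}}
\newcommand{\hlow}{\underline{h}^{\mathrm{pol}}}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}

\begin{document}
\title{Total cohomology and polynomial entropy of line bundles}
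\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim here is to find the order of growth of the cohomology of the powers of an arbitrary line bundle, when all degrees are counted together.

Consider a projective variety $X$ of dimension $n\ge 1$ over an algebraically closed field $k$, together with a Cartier divisor $L$. For a coherent sheaf $\FF$ on $X$, put
\[
h(\FF)\ =\ \sum_i \dim_k H^i(X,\FF).
\]
One always has $h(\FF(mL))=O(m^n)$, and the problem is to identify the best exponent that works for every $\FF$. When $X$ is smooth and $L$ is nef, Fan, Fu and Ouchi \cite{FFO} showed that it is the numerical dimension $\nu(L)=\max\{j\mid L^j\not\equiv 0\}$. (See \cite{CSWZ}, \cite{Qin} for recent growth estimates under positivity hypotheses.)

Without positivity, no formula seems to have been known, nor even that the exponent is an integer. Large cohomology groups can cancel in the Euler characteristic, and so escape the notice of intersection numbers. Moreover fractional exponents do occur in closely related questions: Lesieutre \cite{Les} found an $\mathbb{R}$-divisor $D$ for which $h^0(\lfloor mD\rfloor+A)$ grows like $m^{3/2}$, where $A$ is sufficiently ample.

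We solve the problem in positive characteristic. Given a subvariety $Z\subseteq X$ of dimension $z$, write
\[
\hhat(Z,L)\ \deq\ \limsup_{m\to\infty}\frac{h(\OO_Z(mL))}{m^z/z!}.
\]
This is positive exactly when one of K\"uronya's asymptotic cohomological functions \cite{Kur} is non-zero at $L|_Z$. It is positive if $Z$ is a point, so we may define an integer
\[
\tau(L)\ \deq\ \max\big\{\dim Z \ \big|\ \hhat(Z,L)>0\big\}.
\]

\begin{theoremalpha}\label{A}
Assume that $k$ has positive characteristic. Then
\[
h(\FF(mL))\ =\ O\big(m^{\tau(L)}\big)
\]
for every coherent sheaf $\FF$ on $X$. For a suitable $\FF$ there is a constant $C>0$ such that $h(\FF(mL))\ge C\cdot m^{\tau(L)}$ for infinitely many $m$.
\end{theoremalpha}

\noindent Thus there are no intermediate orders of growth: if $a\ge0$ is an integer and $h(\FF(mL))=o(m^{a+1})$ for all $\FF$, then $h(\FF(mL))=O(m^a)$ for all $\FF$.

The exponent has a dynamical meaning. Suppose that $X$ is smooth. Refining the categorical entropy of \cite{DHKK}, Fan, Fu and Ouchi attach to each autoequivalence $\Phi$ of $D^b(X)$ its \textit{polynomial entropy} $\hpol(\Phi)$. We write $\hpol(L)$ when $\Phi$ is the twist by $\OO_X(L)$. They prove that $\hpol(L)$ depends only on the numerical class of $L$, that
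\[
\nu(L)\ \le\ \hpol(L)\ \le\ n,
\]
and that the first inequality is an equality if $L$ or $-L$ is nef. From Theorem~\ref{A} we obtain the value for every $L$:

\begin{corollaryalpha}\label{B}
If $X$ is smooth and $k$ has positive characteristic, then
\[
\hpol(L)\ =\ \tau(L).
\]
If in addition $K_X$ or $-K_X$ is ample, then the polynomial entropy of every autoequivalence of $D^b(X)$ is an integer.
\end{corollaryalpha}

For nef $L$ and ample $A$, the difference $n-\nu(L)$ is the order of vanishing of $(L+tA)^n$ at $t=0$. Our second theorem extends this description to all divisors, and removes the need to look at subvarieties.

\begin{theoremalpha}\label{C}
Let $X$ be smooth, in any characteristic, and let $A$ be an ample divisor. There are an integer $0\le c\le n$ and a real number $\gamma>0$ such that
\[
\hhat(X,L+tA)\ =\ \gamma\cdot|t|^c+O\big(|t|^{c+1}\big)
\]
as $t\to0$ through rational values. One has $\hpol(L)\ge n-c$, with equality in positive characteristic.
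\end{theoremalpha}

Polynomial entropy is defined by an upper limit. Fan, Fu and Ouchi leave open whether the corresponding lower limit $\hlow$ always takes the same value \cite[Remark 2.5]{FFO}. This fails already for line bundles:

\begin{propositionalpha}\label{D}
In every positive characteristic, the flag threefold $SL_3/B$ carries a divisor $L$ with $\hlow(L)=\nu(L)=2$ and $\hpol(L)=3$.
\end{propositionalpha}

\noindent In particular, ``infinitely many $m$'' cannot be improved to ``all large $m$'' in Theorem~\ref{A}.

We have not been able to prove Theorem~\ref{A} in characteristic zero. There we get only the lower bounds $\tau(L)$ and $n-c$ for $\hpol(L)$, and the fact that $\hpol(L)$ is $0$, $1$, or at least $2$. Whether it is always an integer remains open.

Theorem~\ref{A} comes from the telescoping argument that Monsky \cite{Mon} used to construct the Hilbert--Kunz multiplicity, run inside an induction on supports. On a subvariety of dimension $z$, replacing $mL$ by $pmL$ multiplies the total cohomology by $p^z$, up to an error supported in smaller dimension. So cohomology that once exceeds this error by a large enough factor must go on to grow maximally. For Theorem~\ref{C} we use K\"uronya's resolution of $\OO_X(-sA)$ by complete intersections, with $s$ proportional to $m$. The idea of extracting lower bounds from this resolution is due to de Fernex, K\"uronya and Lazarsfeld \cite[Lemma 2.3]{dFKL}. It then has to be shown that a special subvariety cannot produce more growth than general complete intersections do. For this we compare all the Frobenius direct images of $\OO_X$, uniformly, with trivial bundles. The combination of Frobenius with resolutions by a fixed set of line bundles appears in the work of Arapura \cite{Ara} and Totaro \cite{Tot} on partial amplitude.

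The uniform comparison occupies Section 1. Theorem~\ref{A} and Corollary~\ref{B} are established in Section 2. Section 3 treats complete intersections, and ends with the example behind Proposition~\ref{D}.

\setcounter{section}{-1}
\section{Conventions and background}

\begin{nothing}
The ground field $k$ is algebraically closed. Varieties and subvarieties are integral, and divisors are Cartier. We abbreviate $h(\OO_Z(D))$ to $h(Z,D)$, and extend $h$ to bounded complexes by means of hypercohomology. In a distinguished triangle, and hence in any finite exact sequence of coherent sheaves, the value of $h$ on one term is at most the sum of its values on the others. We call this the \textit{triangle inequality}.
\end{nothing}

\begin{nothing}\label{asymptotic}
If the support of $\FF$ has dimension $z$, then $h(\FF(mL))=O(m^z)$; see \cite[1.2.33]{PAG}, or Lemma~\ref{snapper} below. Let $Z$ be a projective variety of dimension $z$, and let $L$ and $B$ be divisors on $Z$. Writing $B$ as a difference of effective divisors, one deduces that
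\begin{equation}\label{twist}
h(Z,mL+B)\ =\ h(Z,mL)+O(m^{z-1}).
\end{equation}
Therefore the upper limit defining $\hhat(Z,L)$ can be computed along the multiples of any integer $r>0$, and $\hhat(Z,rL)=r^z\cdot\hhat(Z,L)$. We use this relation to define $\hhat$ on $\Q$-divisors. If $Z$ is smooth, then \eqref{twist} and Serre duality give $\hhat(Z,-L)=\hhat(Z,L)$. For a finite reduced scheme, $\hhat$ is the number of points.
\end{nothing}

\begin{nothing}\label{generator}
Let $X$ be smooth of dimension $n$, and fix a very ample divisor $A$. By \cite[Theorem 4]{Orl}, the bundle $G=\bigoplus_{j=0}^n\OO_X(-jA)$ generates $D^b(X)$ as a thick subcategory, and so does its dual $G^\vee$. For $E\in D^b(X)$ put
\[
T(E)\ =\ h(G^\vee\otimes E)\ =\ \sum_{j=0}^n h(E(jA)),
\]
and write $T(D)=T(\OO_X(D))$. For each coherent sheaf $\FF$ there is a constant $C_{\FF}$ such that
\begin{equation}\label{thick}
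h(\FF\otimes V)\ \le\ C_{\FF}\cdot T(V)\quad\text{for all vector bundles $V$ on $X$.}
\end{equation}
Indeed, the complexes $\FF$ admitting such a bound form a thick subcategory that contains $G^\vee$.
\end{nothing}

\begin{nothing}\label{entropy}
Keep the same notation, and let $\Phi$ be an exact $k$-linear autoequivalence of $D^b(X)$ such that $T(\Phi^mG)$ is bounded by a polynomial in $m$. Then $\Phi$ has zero entropy, and by \cite[Remark 2.2, Lemma 2.7]{FFO} one has
\[
\hpol(\Phi)\ =\ \limsup_{m\to\infty}\frac{\log T(\Phi^mG)}{\log m}.
\]
The reader may take this as the definition. The lower limit of the same sequence is $\hlow(\Phi)$. Since $T(mL)\le T(G(mL))\le C\cdot T(mL)$ by \eqref{thick}, the numbers $\hpol(L)$ and $\hlow(L)$ are the upper and lower limits of $\log T(mL)/\log m$. Applying \eqref{thick} to the structure sheaves of subvarieties, we find in any characteristic that
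\begin{equation}\label{lower}
\hpol(L)\ \ge\ \tau(L).
\end{equation}
\end{nothing}

\begin{nothing}\label{frobenius}
Suppose that $k$ has characteristic $p>0$. Let $F$ be the absolute Frobenius morphism of a projective variety $Z$ of dimension $z$, and let $q=p^e$. The sheaf $F^e_*\OO_Z$ is torsion-free of rank $q^z$, and it is locally free if $Z$ is smooth. As $k$ is perfect, the projection formula yields
\[
\dim H^i\big(Z,(F^e_*\OO_Z)(D)\big)\ =\ \dim H^i\big(Z,\OO_Z(qD)\big)
\]
for every $i$ and every divisor $D$.
\end{nothing}

\section{A lemma on Frobenius direct images}

In this section we show that along a fixed subvariety, the bundles $F^e_*\OO_X$ have the same leading cohomology as trivial bundles. For a single $e$ this is true of any vector bundle. What will matter in Section 3 is that the error is bounded in proportion to the rank, independently of $e$.

\begin{prop}\label{uniform}
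Let $X$ be a smooth projective variety of dimension $n$ in characteristic $p>0$, let $L$ be a divisor on $X$, and let $Z\subseteq X$ be a subvariety of dimension $z\ge1$. For $q=p^e$ write $V_q=F^e_*\OO_X$. Then there is a constant $C$ such that
\[
\big|\,h\big(V_q\otimes\OO_Z(mL)\big)-q^n\cdot h(Z,mL)\,\big|\ \le\ C\cdot q^n\,m^{z-1}
\]
for all $q$ and all $m\ge1$.
\end{prop}

We need a form of the bound in \ref{asymptotic} in which the dependence on the sheaf is explicit. Write $L=B_1-B_2$ with $B_1$ and $B_2$ very ample. For a coherent sheaf $\QQ$ on $X$ and an integer $r\ge0$, set
\[
\|\QQ\|_r\ =\ \max\big\{\,h(\QQ(aB_1+bB_2))\ \big|\ |a|,|b|\le r\,\big\}.
\]

\begin{lem}\label{snapper}
If the support of $\QQ$ has dimension at most $r$, then
\[
h(\QQ(mL))\ \le\ (5m)^r\cdot\|\QQ\|_r\quad\text{for all } m\ge1.
\]
\end{lem}

\begin{proof}
For $r=0$ both sides equal the length of $\QQ$. Assume that $r\ge1$ and that the lemma is known for $r-1$. Choose $D_i\in|B_i|$ containing no associated point of $\QQ$, and put $\QQ_i=\QQ\otimes\OO_{D_i}$. The support of $\QQ_i$ has dimension at most $r-1$, and the sequence
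\[
0\longrightarrow\QQ(-B_i)\longrightarrow\QQ\longrightarrow\QQ_i\longrightarrow0
\]
shows that $\|\QQ_i\|_{r-1}\le2\|\QQ\|_r$. By induction,
\[
h(\QQ_i(jL))\ \le\ 2\,(5m)^{r-1}\|\QQ\|_r\quad\text{for } 0\le j\le m.
\]
Now $\QQ(jL-B_2)$ embeds in $\QQ((j+1)L)$ with cokernel $\QQ_1((j+1)L)$, and it embeds in $\QQ(jL)$ with cokernel $\QQ_2(jL)$. Hence
\[
h(\QQ((j+1)L))\ \le\ h(\QQ(jL))+4\,(5m)^{r-1}\|\QQ\|_r
\]
for $0\le j<m$. The lemma follows on summing over $j$, because $1+4m(5m)^{r-1}\le(5m)^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
Fix a very ample divisor $A$. By \ref{frobenius} and \ref{asymptotic},
\[
T(V_q)\ =\ \sum_{j=0}^n h(X,qjA)\ =\ O(q^n).
\]
So \eqref{thick} gives
\begin{equation}\label{fixed}
h(V_q\otimes\FF)\ =\ O(q^n)\quad\text{for each fixed coherent sheaf $\FF$.}
\end{equation}

Next choose $a>n$ such that $\OO_X(jA)$ has no higher cohomology for $j\ge a-n$. Then for $1\le i\le n$ and every $q$,
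\[
\dim H^i\big(X,V_q((a-i)A)\big)\ =\ \dim H^i\big(X,\OO_X(q(a-i)A)\big)\ =\ 0.
\]
Thus $V_q(aA)$ is $0$-regular in the sense of Castelnuovo and Mumford, and in particular it is globally generated. Pick $q^n$ sections forming a basis of its fibre at the generic point of $Z$. Since $Z$ is integral, they define an exact sequence
\[
0\longrightarrow\OO_Z(-aA)^{\oplus q^n}\longrightarrow V_q\otimes\OO_Z\longrightarrow\QQ_q\longrightarrow0,
\]
where the support of $\QQ_q$ has dimension at most $z-1$.

Only finitely many twists enter into $\|\QQ_q\|_{z-1}$, and neither they nor $a$ depend on $q$. So this sequence and \eqref{fixed} show that $\|\QQ_q\|_{z-1}=O(q^n)$. By Lemma~\ref{snapper},
\[
\big|\,h\big(V_q\otimes\OO_Z(mL)\big)-q^n\cdot h(Z,mL-aA)\,\big|\ \le\ h(\QQ_q(mL))\ \le\ C_1\cdot q^n\,m^{z-1},
\]
with $C_1$ independent of $q$ and $m$. It remains only to remove the twist by $-aA$, which is done by \eqref{twist}.
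\end{proof}

\section{A formula for the order of growth}

We turn now to the upper bound in Theorem~\ref{A}. It makes no assumption on the singularities of $X$.

\begin{thm}\label{growth}
Let $X$ be a projective variety in characteristic $p>0$, let $L$ be a divisor on $X$, and let $\tau\ge0$ be an integer. Assume that
\[
\hhat(Z,L)\ =\ 0\quad\text{for all subvarieties $Z\subseteq X$ with $\dim Z>\tau$.}
\]
Then $h(\FF(mL))=O(m^\tau)$ for every coherent sheaf $\FF$ on $X$.
\end{thm}

\noindent This implies Theorem~\ref{A}. For the second assertion there, take $\FF=\OO_Z$, where $\dim Z=\tau(L)$ and $\hhat(Z,L)>0$.

\begin{proof}
We use induction on the dimension $z$ of the support of $\FF$. When $z\le\tau$ the statement is contained in \ref{asymptotic}. So suppose that $z>\tau$, and that the theorem holds for all sheaves whose support has smaller dimension.

By d\'evissage, $\FF$ has a finite filtration each of whose quotients is a non-zero ideal sheaf $I\subseteq\OO_Z$ on a subvariety $Z$ of dimension at most $z$. The inductive hypothesis applies to $\OO_Z/I$. By the triangle inequality, it therefore suffices to treat $\FF=\OO_Z$ with $\dim Z=z$. Write $a(m)=h(Z,mL)$.

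The sheaves $F_*\OO_Z$ and $\OO_Z^{\oplus p^z}$ are torsion-free of the same rank. Identify their generic stalks, and let $\mathcal{E}$ be their intersection. We obtain exact sequences
\[
0\to\mathcal{E}\to F_*\OO_Z\to\QQ\to0,\qquad
0\to\mathcal{E}\to\OO_Z^{\oplus p^z}\to\QQ'\to0,
\]
in which $\QQ$ and $\QQ'$ are supported on proper closed subsets of $Z$. Twist both by $mL$. By \ref{frobenius} and the inductive hypothesis, there is a constant $C$ such that
\[
\big|\,a(pm)-p^z\cdot a(m)\,\big|\ \le\ h(\QQ(mL))+h(\QQ'(mL))\ \le\ C\cdot m^\tau
\]
for all $m\ge1$. Applying this successively to $m,pm,\dots,p^{e-1}m$, we get
\[
a(m)\ \le\ \frac{a(p^em)}{p^{ez}}+C m^\tau\sum_{j=0}^{e-1}\frac{p^{j\tau}}{p^{(j+1)z}}
\ \le\ \frac{a(p^em)}{p^{ez}}+\frac{C}{p^z-p^\tau}\cdot m^\tau.
\]
Now fix $m$ and let $e\to\infty$. The first term on the right tends to zero, because $\hhat(Z,L)=0$. Hence $a(m)=O(m^\tau)$.
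\end{proof}

To pass from line bundles to other autoequivalences, we need to know that $T$ is insensitive to numerically bounded twists.

\begin{lem}\label{bounded}
Let $X$ be a smooth projective variety, and let $\mathcal{P}$ be a set of divisors lying in finitely many numerical classes. There is a constant $C>0$ such that
\[
C^{-1}\cdot T(M)\ \le\ T(M+P)\ \le\ C\cdot T(M)
\]
for all divisors $M$ and all $P\in\mathcal{P}$.
\end{lem}

\begin{proof}
The thick subcategory of $D^b(X\times X)$ generated by $G^\vee\boxtimes G^\vee$ contains all powers of the very ample bundle $\OO_X(A)\boxtimes\OO_X(A)$. It is therefore the whole category. In particular it contains $\Delta_*G^\vee$, where $\Delta$ is the diagonal embedding. Arguing as for \eqref{thick}, and using the K\"unneth formula, we find that
\[
T(M+P)\ =\ h\Big(\Delta_*G^\vee\otimes\big(\OO_X(M)\boxtimes\OO_X(P)\big)\Big)\ \le\ C_1\cdot T(M)\cdot T(P),
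\]
where $C_1$ depends only on $X$ and $A$. Numerically trivial line bundles form a bounded family \cite{Kle}, so $T(P)$ is bounded on $\mathcal{P}$ by semicontinuity. This gives the upper bound. The lower one follows on replacing $M$ by $M+P$ and $\mathcal{P}$ by $-\mathcal{P}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Theorem~\ref{growth}, applied to $G^\vee$, says that $T(mL)=O(m^{\tau(L)})$. Together with \eqref{lower} this proves that $\hpol(L)=\tau(L)$.

Suppose that $K_X$ or $-K_X$ is ample. By the theorem of Bondal and Orlov \cite{BO}, any autoequivalence has the form
\[
\Phi(E)\ =\ f^*\big(E(L)\big)[s]
\]
for an automorphism $f$ of $X$, a divisor $L$ and an integer $s$. The action of $f^*$ on the lattice $N^1(X)$ fixes an ample class, so by the Hodge index theorem it has finite order, say $r$. Put $L_m=f^*L+\dots+(f^m)^*L$. Then
\[
\Phi^m(G)\ =\ \bigoplus_{j=0}^n\OO_X\big(L_m-j(f^m)^*A\big)[sm].
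\]
As $m$ and $j$ vary, the divisors $L_m-j(f^m)^*A-\lfloor m/r\rfloor L_r$ lie in finitely many numerical classes. By Lemma~\ref{bounded}, the ratio of $T(\Phi^mG)$ to $T(\lfloor m/r\rfloor L_r)$ stays between two positive constants. Hence $\hpol(\Phi)=\hpol(L_r)=\tau(L_r)$.
\end{proof}

\section{Complete intersections and order of vanishing}

Here we show that very general complete intersections suffice to compute $\tau(L)$, and we deduce Theorem~\ref{C}. Throughout the section $X$ is a smooth projective variety of dimension $n$, and $L$ is a divisor on $X$.

Theorem~\ref{C} is unaffected if one enlarges the ground field, or replaces $A$ by a multiple. In proving it we may therefore assume that $k$ is uncountable and that $A$ is very ample. Choose hyperplane sections
\[
E_1,\ E_2,\ \ldots\ \in\ |A|
\]
whose coefficients are algebraically independent over a countable field of definition of $X$, $L$ and $A$. By Bertini's theorem, any finite number of them meet transversally. Moreover the total cohomology of $mL$ on the intersection of $j$ of the $E_\alpha$ depends only on $j$ and $m$. Write
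\[
X_j\ =\ E_1\cap\dots\cap E_j,\qquad \gamma_j\ =\ \binom{n}{j}\cdot\hhat(X_j,L)\qquad(0\le j\le n),
\]
where $X_0=X$. As $\gamma_n=(A^n)>0$, we can define
\[
c\ \deq\ \min\{\,j\mid\gamma_j>0\,\}.
\]

\begin{prop}\label{expansion}
In any characteristic, one has
\[
\big|\,\hhat(X,L+tA)-\gamma_c\,|t|^c\,\big|\ \le\ \sum_{j>c}\gamma_j\,|t|^j
\]
for every rational number $t$.
\end{prop}

\begin{proof}
There is nothing to prove for $t=0$. For an integer $s\ge1$, form the tensor product of the $s$ complexes $\OO_X\to\OO_{E_\alpha}$ with $1\le\alpha\le s$. By transversality it resolves $\OO_X(-sA)$ (cf.\ \cite[Corollary 4.2]{Kur}). After twisting we get an exact sequence
\[
0\longrightarrow\OO_X(mL-sA)\longrightarrow K^0\longrightarrow K^1\longrightarrow\cdots\longrightarrow K^n\longrightarrow0.
\]
Here $K^j$ is the direct sum of the restrictions of $\OO_X(mL)$ to the $j$-fold intersections of $E_1,\dots,E_s$, so that $h(K^j)=\binom{s}{j}h(X_j,mL)$. Apply the triangle inequality once to the first term and once to $K^c$. The result is that
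\[
\Big|\,h(X,mL-sA)-\binom{s}{c}h(X_c,mL)\,\Big|\ \le\ \sum_{j\ne c}\binom{s}{j}h(X_j,mL).
\]

Now fix a rational number $t>0$. Let $m$ run through the multiples of its denominator, and take $s=tm$. By \ref{asymptotic},
\[
\limsup_{m\to\infty}\ \frac{n!}{m^n}\binom{tm}{j}h(X_j,mL)\ =\ \gamma_j\,t^j.
\]
Since $\gamma_j=0$ for $j<c$, this proves the inequality for $L-tA$. Finally, $X$ and the $X_j$ are smooth. Hence $\hhat(X,L+tA)=\hhat(X,-L-tA)$, and the numbers $\gamma_j$ are the same for $-L$ as for $L$. So the inequality holds for $L+tA$ as well.
\end{proof}

\begin{prop}\label{general}
One has $\tau(L)\ge n-c$. If $k$ has positive characteristic, then $\tau(L)=n-c$.
\end{prop}

\begin{proof}
The inequality is trivial if $c=n$. Otherwise $X_c$ is a subvariety of dimension $n-c$ with $\hhat(X_c,L)>0$, and the inequality holds by definition.

Assume that $k$ has characteristic $p>0$, and let $Z\subseteq X$ be a subvariety of dimension $z>n-c$. We must show that $\hhat(Z,L)=0$. Apply \eqref{thick} to the sheaf $\OO_Z$ and the vector bundle $V_q(mL)$. By \ref{frobenius}, this gives
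\[
h\big(V_q\otimes\OO_Z(mL)\big)\ \le\ C_1\sum_{j=0}^n h\big(X,q(mL+jA)\big),
\]
with $C_1$ independent of $q$ and $m$. Proposition~\ref{uniform} bounds the left side from below, and we arrive at
\[
h(Z,mL)\ \le\ C_1\sum_{j=0}^n\frac{h\big(X,q(mL+jA)\big)}{q^n}+C_2\cdot m^{z-1}.
\]
Keep $m$ fixed and let $q\to\infty$. By homogeneity,
\[
h(Z,mL)\ \le\ \frac{C_1}{n!}\cdot m^n\sum_{j=0}^n\hhat\Big(X,L+\frac{j}{m}A\Big)+C_2\cdot m^{z-1}.
\]
According to Proposition~\ref{expansion}, each term of the sum is $O(m^{-c})$. As $n-c\le z-1$, it follows that $h(Z,mL)=O(m^{z-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The expansion is Proposition~\ref{expansion}, with $\gamma=\gamma_c$. By \eqref{lower} and Proposition~\ref{general},
\[
\hpol(L)\ \ge\ \tau(L)\ \ge\ n-c.
\]
In positive characteristic both inequalities are equalities, by Corollary~\ref{B} and Proposition~\ref{general}.
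\end{proof}

From now on $k$ is again an arbitrary algebraically closed field. The smallest values of the entropy can be understood without Frobenius, from standard facts about surfaces.

\begin{prop}\label{small}
In any characteristic, if $\hpol(L)<2$ then $L$ or $-L$ is nef. Consequently $\hpol(L)=\nu(L)$ is $0$ or $1$.
\end{prop}

\begin{proof}
The last assertion follows from the first by \cite[Theorem 6.7]{FFO}. Serre duality and \eqref{thick} show that $\hpol(-L)=\hpol(L)$. So by \eqref{thick} we have $h(S,\pm mL)=o(m^2)$ for every surface $S\subseteq X$. Thus $(L^2\cdot S)=0$, and neither $L|_S$ nor $-L|_S$ is big.

Suppose that $L$ is negative on one curve and positive on another. Then $n\ge2$, and the two curves lie on an irreducible surface $S\subseteq X$. Let $D$ be the pullback of $L$ to a resolution $S'$ of $S$. We have $(D^2)=0$, and $S'$ contains curves with $(D\cdot C_1)<0<(D\cdot C_2)$. By the Hodge index theorem, $(D\cdot H)\ne0$ for an ample divisor $H$ on $S'$. After changing the sign of $L$ and exchanging the curves if necessary, we may assume that $(D\cdot H)>0$. For small rational $\varepsilon>0$ the class $D-\varepsilon C_1$ then has positive square and positive degree, so it is big. Hence $D$ is big, and so is $L|_S$. This is a contradiction.
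\end{proof}

We conclude with the example that proves Proposition~\ref{D}.

\begin{eg}\label{flag}
Let $k$ have characteristic $p>0$, and let $X\subset\PP^2\times\PP^2$ be the flag threefold, defined by
\[
\omega\ =\ x_0y_0+x_1y_1+x_2y_2\ =\ 0.
\]
Take $\OO_X(A)=\OO_X(1,1)$ and $\OO_X(L)=\OO_X(1,-1)$. One computes that $(L^3)=0$ and $(L^2\cdot A)=-2$, so $\nu(L)=2$. Riemann--Roch on a smooth surface $S\in|A|$ gives $h(S,mL)\ge m^2-O(m)$. By \eqref{thick}, it follows that $\hlow(L)\ge2$.

A theorem of Andersen \cite{And} and Haboush \cite{Hab} states that for $q=p^e$, the bundle $F^e_*\OO_X((q-1)A)$ is trivial, of rank $q^3$. Twisting it by $mL-A$, we obtain
\begin{equation}\label{steinberg}
h(X,qmL-A)\ =\ q^3\cdot h(X,mL-A).
\end{equation}
Consider first $m=1$. The bundle $\OO_X(L-A)=\OO_X(0,-2)$ is the pullback of $\OO_{\PP^2}(-2)$ under a $\PP^1$-bundle, so it has no cohomology. Hence $h(X,qL-A)=0$, and \eqref{twist} gives $T(qL)=O(q^2)$. Therefore $\hlow(L)=2$.

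Consider next $m=p+1$, for which $\OO_X(mL-A)=\OO_X(p,-p-2)$. We claim that this bundle has non-zero $H^1$. This is a known instance of the failure of Bott's theorem (cf.\ \cite{Gri}), and it is quickly checked. The group in question is the kernel of
\[
H^2\big(\PP^2\times\PP^2,\OO(p-1,-p-3)\big)\ \overset{\omega}{\longrightarrow}\ H^2\big(\PP^2\times\PP^2,\OO(p,-p-2)\big).
\]
Each of these spaces has a basis of monomials in which the $x_i$ have non-negative exponents and the $y_i$ have negative exponents. A monomial in which some $y_i$ has a non-negative exponent is read as zero. The element
\[
\eta\ =\ \frac{y_0^{p-2}\,\omega^{p-1}}{(y_0y_1y_2)^p}
\]
of the first space is non-zero, since it contains $x_1^{p-1}y_0^{-2}y_1^{-1}y_2^{-p}$ with coefficient $1$. On the other hand $\omega\eta=0$, because $\omega^p=\sum x_i^py_i^p$. This proves the claim. By \eqref{steinberg}, we now have $h(X,q(p+1)L-A)\ge q^3$ for every $q$. Thus $\hhat(X,L)>0$, and $\hpol(L)=\tau(L)=3$.
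\end{eg}

\begin{rmk}
Let $X$ and $L$ be defined in characteristic zero. By semicontinuity and Corollary~\ref{B}, the entropy $\hpol(L)$ is bounded above by the integer $\tau$ attached to any smooth projective reduction of $(X,L)$ to positive characteristic. This bound can be strict at every prime. In fact, take the divisor of Example~\ref{flag} over the complex numbers. Bott's theorem gives $h(X,mL-A)=0$ for all $m$, whence $\hpol(L)=2$. So Theorem~\ref{A} cannot be carried over to characteristic zero simply by reduction.
\end{rmk}

\end{document}
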